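# Retakh's theorem without exactness axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Retakh's theorem, as generalised by Børve and Trygsland, says that the spaces of $n$-fold extensions in an exact ∞-category form an Ω-spectrum. We consider an arbitrary pointed ∞-category with an arbitrary class of sequences. We show that its extension spaces always form a prespectrum, and that this prespectrum computes the mapping spectrum of the stable envelope. When the sequences come from cofibrations, we determine exactly when it is an Ω-spectrum. For Waldhausen ∞-categories, this happens if and only if the category is additive and its cofibre sequences are fibre sequences. We also show that Retakh's theorem, in its classical form, characterises exact ∞-categories.

## 1. Introduction

Throughout, "category" means ∞-category, and $\mathcal C$ is small.

### Known results

Retakh [Re] proved that the classifying spaces of the categories of $n$-extensions of $b$ by $a$ in an abelian category form an Ω-spectrum. Neeman and Retakh [NR] treated Quillen exact categories.

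The most general version I know is the main theorem of Børve and Trygsland [BT]. It applies to exact ∞-categories in Barwick's sense [Ba]. It identifies the $n$-th extension space with $\operatorname{Map}(b,\Sigma^na)$ in Klemenc's stable hull [Kl]. For exact dg categories, Chen [Ch] compares the higher extension groups with those of the derived category.

Later work on stable envelopes [SW, NW, HM] also centres on exact ∞-categories. A stable envelope of a general Waldhausen ∞-category appears in [HM, §2], but I know of no earlier formula for its mapping spectra in that generality. For ordinary one-sided exact categories, Henrard and van Roosmalen [HR] proved that the functor to the derived category is fully faithful.

### Definitions

Let $\mathcal C$ be pointed. A *sequence* is a functor $\xi\colon[1]\times[1]\to\mathcal C$ such that $\xi(0,1)$ is a zero object. We write it as $s\xi\to t\xi\to q\xi$, where $s\xi=\xi(0,0)$, $t\xi=\xi(1,0)$ and $q\xi=\xi(1,1)$. The *trivial* sequences are
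$$\iota c=(0\to c\xrightarrow{=}c),\qquad \delta a=(a\xrightarrow{=}a\to0).$$

A *category with sequences* is a pair $(\mathcal C,\mathcal E)$, where $\mathcal E$ is any full subcategory of sequences that is closed under equivalence and contains the trivial ones. We do not assume that $\mathcal C$ is additive, that it has pushouts or pullbacks, or that the sequences are fibre or cofibre sequences.

A functor from $\mathcal C$ to a stable category is *exact* if it is reduced (preserves zero objects) and sends $\mathcal E$ to cofibre sequences. The universal exact functor is the *stable envelope* $j\colon\mathcal C\to\operatorname{St}(\mathcal C)$. For example, a Waldhausen category with weak equivalences gives such a pair: take the cofibre sequences, together with $0\to c\to c'$ for each weak equivalence $c\to c'$.

An *$n$-extension* of $b$ by $a$ consists of $\xi_1,\dots,\xi_n\in\mathcal E$ and maps
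$$u_0\colon b\to q\xi_1,\qquad u_i\colon s\xi_i\to q\xi_{i+1}\quad(0<i<n),\qquad u_n\colon s\xi_n\to a.$$
A $0$-extension is a map $b\to a$. The $n$-extensions form an iterated comma category $\mathbf E^n(b,a)$, whose morphisms fix $a$ and $b$. Its classifying space is denoted
$$\operatorname{Ext}^n(b,a)=|\mathbf E^n(b,a)|.$$

For $n\geq1$, an $n$-extension is *strict* if every $u_i$ is an equivalence. The strict ones are the classical Yoneda extensions. In an exact category, allowing non-strict extensions does not change the homotopy type (Theorem D).

In §2 we construct natural maps $\Sigma\operatorname{Ext}^n(b,a)\to\operatorname{Ext}^{n+1}(b,a)$. We call the result the *Retakh prespectrum* $\operatorname{Ext}(b,a)$.

### New results

**Theorem A.** *For every category with sequences there are maps*
$$\theta_n\colon\operatorname{Ext}^n(b,a)\to\operatorname{Map}_{\operatorname{St}(\mathcal C)}(jb,\Sigma^nja),$$
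*natural in $a$ and $b$, which form a stable equivalence from the Retakh prespectrum to the mapping spectrum $\hom(jb,ja)$. Thus*
$$\operatorname{Map}(jb,\Sigma^kja)\simeq\operatorname*{colim}_n\Omega^n\operatorname{Ext}^{n+k}(b,a).$$
*The map $\theta_0$ is induced by $j$. Up to a sign depending only on $n$, the map $\theta_n$ sends an $n$-extension to*
$$\Sigma^nj(u_n)\circ\Sigma^{n-1}\partial_{\xi_n}\circ\cdots\circ\Sigma j(u_1)\circ\partial_{\xi_1}\circ j(u_0),\tag{1}$$
*where $\partial_\xi\colon jq\xi\to\Sigma js\xi$ is the connecting map.*

A *class of cofibrations* in $\mathcal C$ is a class of maps $a\rightarrowtail e$, closed under equivalence, such that:

- equivalences and all maps $0\to x$ are cofibrations;
- pushouts of cofibrations along arbitrary maps exist and are cofibrations;
- the coproduct of two cofibrations is a cofibration.

We then take $\mathcal E$ to consist of the cofibre sequences $a\rightarrowtail e\to e/a$. A *Waldhausen category* is the special case in which cofibrations are closed under composition. In that case the third condition is automatic.

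**Theorem B.** *For a pointed category with a class of cofibrations, the following are equivalent.*

1. *$\operatorname{Ext}(b,a)$ is an Ω-spectrum for all $a,b$.*
2. *$\theta_n$ is an equivalence for all $n,a,b$.*
3. *$j$ is fully faithful, and $\theta_1$ is surjective on $\pi_0$ for all $a,b$.*
4. *The following three conditions hold.*
   - *(a) $\mathcal C$ is additive.*
   - *(b) Every sequence in $\mathcal E$ is a fibre sequence.*
   - *(c) For cofibrations $a\rightarrowtail x\rightarrowtail x'$, there is a map $x'\to e$ such that the composite $a\to e$ is a cofibration.*

*For a Waldhausen category, (c) is automatic, and these conditions hold if and only if $j$ is fully faithful.*

Without (b), Retakh's theorem still holds in a range. Recall that a map of spaces is *$m$-truncated* if its fibres are. The $(-2)$-truncated maps are the equivalences.

**Theorem C.** *Let $\mathcal C$ be an additive Waldhausen category, let $b\in\mathcal C$, and let $m\ge-2$. Suppose that*
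$$\operatorname{Map}(b,a)\to\operatorname{fib}\big(\operatorname{Map}(b,e)\to\operatorname{Map}(b,e/a)\big)$$
*is $m$-truncated for every cofibration $a\rightarrowtail e$. Then $\theta_n\colon\operatorname{Ext}^n(b,a)\to\operatorname{Map}(jb,\Sigma^nja)$ is $m$-truncated for all $n$ and $a$.*

Every ordinary additive Waldhausen category satisfies the hypothesis with $m=0$. For these we get $\pi_0\operatorname{Map}(jb,\Sigma^kja)\cong\pi_2\operatorname{Ext}^{k+2}(b,a)$ for all $k\geq0$.

**Theorem D.** *A category with sequences is an exact ∞-category, with $\mathcal E$ its class of exact sequences, if and only if for all $a,b$:*

- *$\operatorname{Ext}(b,a)$ is an Ω-spectrum, and*
- *every component of $\operatorname{Ext}^1(b,a)$ contains a strict extension.*

*In that case the inclusion of the strict $n$-extensions into $\mathbf E^n(b,a)$ is a weak homotopy equivalence for every $n\geq1$.*

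The main theorem of [BT] is the implication (4)⇒(1),(2) of Theorem B, restricted to exact categories. The proofs below use neither that theorem nor Klemenc's embedding theorem. Along the way we extend Keller's full faithfulness criterion to all additive categories with cofibrations (Proposition 5.1). For a completely arbitrary $\mathcal E$, I do not give an elementary criterion for the Ω-spectrum property.

Three ideas come from elsewhere. Satellites were defined as Kan extensions by Janelidze [Ja]. The telescope in §3 is modelled on Goodwillie's linearisation [Go] and Rezk's treatment of it [Rz]. The directed colimits in §4 are a homotopical form of Buchsbaum's construction of satellites [Bu].

### Standard facts used

We write $\mathrm{Spc}$ for spaces, $\mathrm{Sp}$ for spectra, and $\hom$ for mapping spectra. A spectrum is $m$-truncated if $\pi_i=0$ for $i>m$.

**(F1)** A functor $K\to L$ is cofinal if and only if every $K\times_LL_{l/}$ is weakly contractible [HTT, 4.1.3.1]. Hence right adjoints are cofinal, and left Kan extension along a cocartesian fibration is computed by colimits over the fibres.

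**(F2)** A nonempty category with binary coproducts is sifted. Sifted categories are weakly contractible, and sifted colimits of spaces commute with finite products [HTT, §5.5.8]. The functor $\Omega^\infty\colon\mathrm{Sp}_{\ge0}\to\mathrm{Spc}$ preserves sifted colimits [HA, 1.4.3.9].

**(F3)** If $\mathcal C$ is additive, $\Omega^\infty$ induces an equivalence from finite-product-preserving functors $\mathcal C\to\mathrm{Sp}_{\ge0}$ to finite-product-preserving functors $\mathcal C\to\mathrm{Spc}$ [GGN, 2.10].

**(F4)** If $G$ is an exact functor from a stable category to $\mathrm{Sp}$, then $\operatorname{Map}(\hom(x,-),G)\simeq\Omega^\infty G(x)$. This is the Yoneda lemma combined with [HA, 1.4.2.23].

**(F5)** An exact category is an additive Waldhausen category whose exact sequences are both fibre and cofibre sequences. They can be pushed out and pulled back along arbitrary maps. An extension-closed full subcategory of a stable category is exact, and its exact sequences are the cofibre sequences it contains. See [Ba] and [SW, §2].

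Finally, the stable envelope exists. By [HTT, 5.3.6.2] there is a universal functor from $\mathcal C$ to a finitely cocomplete category which sends $0$ to an initial object and $\mathcal E$ to pushout squares. Its target is constructed inside a localisation of the presheaf category. There the image of $0$ remains terminal, so the target is pointed. Now take its Spanier–Whitehead category, which is the universal stable category receiving a right exact functor from it [SAG, §C.1.1]. For every stable $\mathcal D$, restriction along $j$ is then an equivalence between the categories of exact functors $\operatorname{St}(\mathcal C)\to\mathcal D$ and $\mathcal C\to\mathcal D$.

## 2. The Retakh prespectrum

Fix a category with sequences $(\mathcal C,\mathcal E)$. The category $\mathcal E$ is pointed by the zero sequence.

**Lemma 2.1.** *There are adjunctions $q\dashv\iota\dashv t\dashv\delta\dashv s$ between $\mathcal E$ and $\mathcal C$.*

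*Proof.* The square $\iota c$ is pulled back from the arrow $0\to c$ along the first projection $[1]\times[1]\to[1]$. The square $\delta a$ is pulled back from $a\to0$ along the second. The left and right adjoints of pullback along a projection are the restrictions to the faces where the other coordinate is $1$ and $0$, respectively. Therefore
$$\begin{aligned}
\operatorname{Map}(\xi,\iota c)&\simeq\operatorname{Map}\big((0\to q\xi),(0\to c)\big)\simeq\operatorname{Map}(q\xi,c),\\
\operatorname{Map}(\iota c,\xi)&\simeq\operatorname{Map}\big((0\to c),(s\xi\to t\xi)\big)\simeq\operatorname{Map}(c,t\xi),\\
\operatorname{Map}(\xi,\delta a)&\simeq\operatorname{Map}\big((t\xi\to q\xi),(a\to0)\big)\simeq\operatorname{Map}(t\xi,a),\\
\operatorname{Map}(\delta a,\xi)&\simeq\operatorname{Map}\big((a\to0),(s\xi\to0)\big)\simeq\operatorname{Map}(a,s\xi).
\end{aligned}$$
All these equivalences are natural. ∎

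Let $\mathcal V$ be $\mathrm{Spc}_*$ or $\mathrm{Sp}$. We work in the categories of reduced functors from $\mathcal C$ or $\mathcal E$ to $\mathcal V$. Precomposition reverses the direction of adjunctions, so
$$s^*\dashv\delta^*\dashv t^*\dashv\iota^*\dashv q^*.\tag{2}$$

The functor $s^*$ also has a left adjoint,
$$(s_!H)(a)=\operatorname*{colim}_{(\xi,\ s\xi\to a)}H(\xi).$$
For $a=0$ the index category is $\mathcal E$, in which the zero sequence is terminal. So $s_!H$ is indeed reduced. For any $a$ the index category has an initial object. So for $\mathcal V=\mathrm{Spc}_*$ the colimit can be computed in unpointed spaces.

**Lemma 2.2.** *The counit $s_!s^*F\to F$ is an equivalence, and $s_!t^*F\simeq0$.*

*Proof.* The unit of $s^*\dashv\delta^*$ is the equivalence given by $s\delta=\mathrm{id}$. So $s^*$ is fully faithful, which proves the first claim. For every reduced $G$,
$$\operatorname{Map}(s_!t^*F,G)\simeq\operatorname{Map}(t^*F,s^*G)\simeq\operatorname{Map}(F,\iota^*s^*G)\simeq *,$$
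because $s\iota=0$. ∎

Define the *satellite* of $F$ by $SF=s_!q^*F$. Applying $F$ to sequences gives the square of functors on $\mathcal E$ shown on the left below. Applying $s_!$ and Lemma 2.2 gives the square on the right.
$$\begin{array}{ccc}s^*F&\to&t^*F\\ \downarrow&&\downarrow\\ 0&\to&q^*F\end{array}
\qquad\qquad
\begin{array}{ccc}F&\to&0\\ \downarrow&&\downarrow\\ 0&\to&SF\end{array}\tag{3}$$
The right square defines a natural map $\sigma_F\colon\Sigma F\to SF$. Since $\Sigma^\infty\colon\mathrm{Spc}_*\to\mathrm{Sp}$ preserves colimits, it commutes with $S$ and $\sigma$.

Put $h^b=\operatorname{Map}(b,-)\colon\mathcal C\to\mathrm{Spc}_*$.

**Lemma 2.3.** $\operatorname{Ext}^n(b,-)\simeq S^nh^b$.

*Proof.* We first spell out the iterated comma category. Let $p_0\colon X_0=\{b\}\to\mathcal C$ be the functor picking out $b$. Given $p_n\colon X_n\to\mathcal C$, let $X_{n+1}$ be the comma category of triples $(x,\xi,\ p_nx\to q\xi)$. Let $\rho\colon X_{n+1}\to\mathcal E$ be the projection, and put $p_{n+1}=s\rho$. Then $\mathbf E^n(b,a)=X_n\times_{\mathcal C}\mathcal C_{/a}$. Hence $\operatorname{Ext}^n(b,-)$ is the left Kan extension $(p_n)_!(*)$ in unpointed spaces.

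The functor $\rho$ is the cocartesian fibration classified by $\xi\mapsto\mathbf E^n(b,q\xi)$. By (F1), $\rho_!(*)\simeq q^*\operatorname{Ext}^n(b,-)$. Therefore
$$\operatorname{Ext}^{n+1}(b,-)\simeq s_!\rho_!(*)\simeq S\operatorname{Ext}^n(b,-).\qquad∎$$

The *Retakh prespectrum* consists of the pointed spaces $S^nh^b(a)$ with structure maps $\sigma_{S^nh^b}$. It is functorial in $(b,a)\in\mathcal C^{\mathrm{op}}\times\mathcal C$.

## 3. Proof of Theorem A

In this section $\mathcal V=\mathrm{Sp}$. Put $WF=\operatorname{fib}(t^*F\to q^*F)$. Define the *defect* $DF\colon\mathcal E\to\mathrm{Sp}$ by the fibre sequence
$$DF\xrightarrow{\beta_F}s^*F\to WF.\tag{4}$$
Thus $DF(\xi)$ is the total fibre of the square $F\xi$, and $F$ is exact if and only if $DF\simeq0$. The functor $D$ commutes with colimits and finite limits.

Applying $s_!$ to (4) gives a fibre sequence
$$s_!DF\to F\xrightarrow{\tau_F}\Omega SF.\tag{5}$$
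Its first map is adjoint to $\beta_F$, and $\tau_F$ is adjoint to $\sigma_F$. In particular, $\sigma_F$ is an equivalence when $F$ is exact.

**Lemma 3.1.** *Let $F\colon\mathcal C\to\mathrm{Sp}$ be reduced.*

1. *For every exact $G$, the map $\tau_F$ induces an equivalence $\hom(\Omega SF,G)\to\hom(F,G)$.*
2. *The map $D\tau_F\colon DF\to D\Omega SF$ is null.*

*Proof.* The functor $DF$ vanishes on trivial sequences, so $\delta^*DF\simeq0\simeq\iota^*DF$. By (2), for every reduced $G$,
$$\hom(DF,t^*G)\simeq\hom(\delta^*DF,G)\simeq0,\qquad \hom(DF,q^*G)\simeq\hom(\iota^*DF,G)\simeq0.$$
Hence $\hom(DF,WG)\simeq0$. By (4), composition with $\beta_G$ gives an equivalence
$$\hom(DF,DG)\simeq\hom(DF,s^*G)\simeq\hom(s_!DF,G).\tag{6}$$

If $G$ is exact, the left side vanishes. Together with (5), this proves the first claim.

For the second claim take $G=\Omega SF$. By naturality, $\beta_G\circ D\tau_F\simeq s^*\tau_F\circ\beta_F$. So (6) sends $D\tau_F$ to the composite of the two maps in (5), which is null. ∎

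Call $F\to F'$ an *exact approximation* if $F'$ is exact and $\operatorname{Map}(F',G)\to\operatorname{Map}(F,G)$ is an equivalence for every exact $G$. Define
$$PF=\operatorname{colim}\big(F\to\Omega SF\to\Omega^2S^2F\to\cdots\big),$$
with transition maps $\Omega^n\tau_{S^nF}$.

**Proposition 3.2.** *The map $F\to PF$ is an exact approximation.*

*Proof.* By Lemma 3.1(2), $DPF$ is a sequential colimit along null maps. So it is zero, and $PF$ is exact. By Lemma 3.1(1), for exact $G$ the functor $\hom(-,G)$ inverts every transition map. It therefore inverts $F\to PF$. ∎

*Proof of Theorem A.* Let $G^b=\hom(jb,j-)$, which is exact. Let $\eta\colon\Sigma^\infty h^b\to G^b$ be the map induced by $j$. For exact $G$, the universal property of $j$ and (F4) give
$$\operatorname{Map}(G^b,G)\simeq\Omega^\infty G(b)\simeq\operatorname{Map}(\Sigma^\infty h^b,G).$$
Both equivalences are given by evaluation at the identity, so their composite is restriction along $\eta$. Thus $\eta$ is an exact approximation. By Proposition 3.2,
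$$P\eta\colon P\Sigma^\infty h^b\to PG^b\simeq G^b$$
is an equivalence.

Since $G^b$ is exact, the maps $\sigma$ identify $S^nG^b$ with $\Sigma^nG^b$. Define $\theta_n$ as the adjoint of
$$\Sigma^\infty S^nh^b\simeq S^n\Sigma^\infty h^b\xrightarrow{S^n\eta}S^nG^b\simeq\Sigma^nG^b.$$
By naturality of $\sigma$, the $\theta_n$ form a map of prespectra. The spectrum associated with $\operatorname{Ext}(b,a)$ is
$$\operatorname*{colim}_n\Omega^n\Sigma^\infty S^nh^b(a)\simeq(P\Sigma^\infty h^b)(a).$$
The map that $\theta$ induces on it is $P\eta$. So $\theta$ is a stable equivalence. All the constructions are natural in $b$.

It remains to prove (1). For an exact functor $G$, the left square of (3) is a pushout. Collapsing $t^*G$ to zero defines the connecting map $\partial\colon q^*G\to\Sigma s^*G$. After applying $s_!$, this collapse is a map from the right square of (3) to the square defining $\Sigma G$, and it is the identity on $G$. Hence $\sigma_G^{-1}\colon SG\to\Sigma G$ is adjoint to $\partial$.

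In other words, on the term of the colimit $SG(a)$ indexed by $(\xi,\ u\colon s\xi\to a)$, the map $\sigma_G^{-1}$ is $\Sigma G(u)\circ\partial_\xi$. Apply this to $G=\Sigma^nG^b$, whose connecting maps are those of $G^b$ suspended $n$ times, up to the usual sign. Formula (1) follows by induction on $n$. ∎

## 4. Proof of Theorem C

Suppose that $\mathcal C$ has a class of cofibrations. Then $\mathcal E$ is equivalent to the full subcategory of $\operatorname{Fun}([1],\mathcal C)$ spanned by the cofibrations. Pushouts make $s\colon\mathcal E\to\mathcal C$ a cocartesian fibration. Its fibre over $a$ is the full subcategory $\operatorname{Cof}(a)\subseteq\mathcal C_{a/}$ spanned by the cofibrations. By (F1),
$$(s_!H)(a)\simeq\operatorname*{colim}_{e\in\operatorname{Cof}(a)}H(a\rightarrowtail e),\qquad SF(a)\simeq\operatorname*{colim}_{e\in\operatorname{Cof}(a)}F(e/a).\tag{7}$$

The category $\operatorname{Cof}(a)$ has finite coproducts. Indeed, $a\to e\sqcup_ae'$ is the pushout of $a\sqcup a\rightarrowtail e\sqcup e'$ along the fold map. So $\operatorname{Cof}(a)$ is sifted.

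We need two elementary lemmas.

**Lemma 4.1.** *Let $\mathcal C$ be additive. If a cofibration $x\rightarrowtail z$ has a retraction, then $z\simeq x\oplus z/x$ under $x$.*

*Proof.* For every $w$, the sequence $\operatorname{Map}(z/x,w)\to\operatorname{Map}(z,w)\to\operatorname{Map}(x,w)$ is a fibre sequence of grouplike $E_\infty$-spaces, and the retraction splits it. By the Yoneda lemma, the retraction and the quotient map give an equivalence $z\to x\oplus z/x$. ∎

For a category $K$, let $\bar K$ be the preordered set of its objects, with $k\le l$ if there is a map $k\to l$.

**Lemma 4.2.** *Let $K$ have finite coproducts, so that $\bar K$ is directed. Let $H\colon K\to\mathrm{Sp}$ have homotopy groups in a fixed finite range of degrees. Suppose that any two parallel maps of $K$ induce the same map on $\pi_*H$. Then the canonical map*
$$\operatorname*{colim}_{\bar K}\pi_iH\to\pi_i\operatorname*{colim}_KH$$
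*is an isomorphism for every $i$.*

*Proof.* The category $K\times_{\bar K}\bar K_{k/}$ is the full subcategory of objects $l\geq k$. It is nonempty and closed under binary coproducts. So $K\to\bar K$ is cofinal, by (F1) and (F2).

The $i$-th Postnikov layer of $H$ factors through $\bar K$. Its colimit is therefore concentrated in degree $i$, with homotopy group $\operatorname{colim}_{\bar K}\pi_iH$. The lemma follows by descending induction on $i$, using the cofibre sequences $H_{\ge i+1}\to H_{\ge i}\to\Sigma^i\pi_iH$ of connective covers. ∎

For the rest of this section, $\mathcal C$ is an additive Waldhausen category. Given a reduced $F\colon\mathcal C\to\mathrm{Sp}$, write $d(a,e)=DF(a\rightarrowtail e)$.

Cofibrations $a\rightarrowtail x\rightarrowtail e$ give a diagram of pushout squares
$$\begin{array}{ccccc}a&\to&x&\to&e\\ \downarrow&&\downarrow&&\downarrow\\ 0&\to&x/a&\to&e/a\\ &&\downarrow&&\downarrow\\ &&0&\to&e/x.\end{array}$$
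Let $Q$ be the total fibre of $F$ applied to the upper right square. Pasting squares gives two fibre sequences
$$d(a,x)\to d(a,e)\to Q,\qquad Q\to d(x,e)\to d(x/a,e/a).\tag{8}$$

Call $F$ *$m$-good* if it preserves finite direct sums, takes connective values, and has $m$-truncated defect. The homotopy groups of $DF$ then lie in degrees $-2,\dots,m$.

**Lemma 4.3.** *Let $F$ be $m$-good, and let $f\colon e\to e'$ be a map in $\operatorname{Cof}(a)$. Then $d(f)\colon d(a,e)\to d(a,e')$ is independent of $f$ up to homotopy, and is injective on $\pi_m$.*

*Proof.* Let $z=e\sqcup_ae'$. The inclusions $i\colon e\to z$ and $i'\colon e'\to z$ are cofibrations. The map $r=(f,\mathrm{id})\colon z\to e'$ is a retraction of $i'$.

By Lemma 4.1, the sequence of $a\rightarrowtail z$ is the direct sum of the sequence of $a\rightarrowtail e'$ and the trivial sequence $\iota(z/e')$. Since $F$ preserves direct sums, $d(i')$ is an equivalence, with inverse $d(r)$. Hence
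$$d(f)\simeq d(r)\,d(i)\simeq d(i')^{-1}d(i),$$
which does not depend on $f$.

Now apply (8) to $a\rightarrowtail e\rightarrowtail z$. The second fibre sequence shows that $Q$ is $m$-truncated. The first then shows that $d(i)$ is injective on $\pi_m$. ∎

**Lemma 4.4.** *Let $F$ be reduced, let $a\rightarrowtail x$ be a cofibration, and put $y=x/a$. Let $\varphi\colon\operatorname{Cof}(x)\to\operatorname{Cof}(y)$ be the pushout functor $e\mapsto e/a$. Then $DSF(a\rightarrowtail x)$ is the cofibre of the canonical map*
$$\kappa\colon\operatorname*{colim}_{e\in\operatorname{Cof}(x)}d(y,\varphi e)\to\operatorname*{colim}_{e'\in\operatorname{Cof}(y)}d(y,e').$$

*Proof.* Let $\mathcal F$ be the category of flags $a\rightarrowtail x\rightarrowtail e$, with all three objects varying. Forgetting $e$ is a cocartesian fibration $p\colon\mathcal F\to\mathcal E$ with fibres $\operatorname{Cof}(x)$. Evaluate the unit $q^*F\to s^*SF$ on the natural map $(a\rightarrowtail e)\to(x\rightarrowtail e)$. This gives a square of functors on $\mathcal F$:
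$$\begin{array}{ccc}F(e/a)&\to&F(e/x)\\ \downarrow&&\downarrow\\ SF(a)&\to&SF(x).\end{array}$$

Each vertical map exhibits its target as the colimit of its source over $e\in\operatorname{Cof}(x)$. For the right map this is (7). For the left map it follows from (7) and the cofinality of the forgetful functor $\operatorname{Cof}(x)\to\operatorname{Cof}(a)$, which is right adjoint to pushout.

Let $V\colon\mathcal F\to\mathrm{Sp}$ be the fibre of the top row, and $R\colon\mathcal E\to\mathrm{Sp}$ the fibre of the bottom row. We have shown that $p_!V\simeq R$.

By definition, $DSF(a\rightarrowtail x)$ is the fibre of $R(a\rightarrowtail x)\to R(0\rightarrowtail y)$. The cocartesian lifts of the morphism $(a\rightarrowtail x)\to(0\rightarrowtail y)$ are the maps
$$(a\rightarrowtail x\rightarrowtail e)\to(0\rightarrowtail y\rightarrowtail e/a),$$
and $V$ inverts them. Also $V(0\rightarrowtail y\rightarrowtail e')=WF(y\rightarrowtail e')$. So $DSF(a\rightarrowtail x)$ is the fibre of the canonical map
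$$\operatorname*{colim}_{e\in\operatorname{Cof}(x)}WF(y\rightarrowtail\varphi e)\to\operatorname*{colim}_{e'\in\operatorname{Cof}(y)}WF(y\rightarrowtail e').$$

Finally, use the fibre sequence $d(y,e')\to F(y)\to WF(y\rightarrowtail e')$, which is natural in $e'$. Both index categories are weakly contractible, so the comparison map for the constant middle term is an equivalence. The fibre we want is therefore $\Sigma\operatorname{fib}(\kappa)\simeq\operatorname{cofib}(\kappa)$. ∎

**Proposition 4.5.** *If $F$ is $m$-good, then $s_!DF$ is $m$-truncated and $SF$ is $m$-good.*

*Proof.* The first claim follows from (7) and Lemmas 4.2 and 4.3. The functor $SF$ takes connective values by (7).

Consider the map $\kappa$ of Lemma 4.4. By Lemmas 4.2 and 4.3, the homotopy groups of its source and target are the directed colimits of the homotopy groups of their terms. In particular, both are $m$-truncated.

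The transition maps for the target are injective on $\pi_m$. Hence each $\pi_md(y,\varphi e)$ injects into $\pi_m$ of the target, and $\pi_m\kappa$ is injective. So $\operatorname{cofib}(\kappa)$ is $m$-truncated. This shows that $DSF$ is $m$-truncated.

Now suppose that $a\rightarrowtail x$ is the inclusion $a\to a\oplus y$. Then $\varphi$ is essentially surjective, since $\varphi(a\oplus e')\simeq e'$. It therefore induces a cofinal map of directed preorders, and $\kappa$ is an equivalence. So $SF$ sends split sequences to fibre sequences, which means that it preserves finite direct sums. ∎

*Proof of Theorem C.* By (F3), $h^b\simeq\Omega^\infty F$ for a functor $F\colon\mathcal C\to\mathrm{Sp}_{\ge0}$ that preserves finite direct sums.

Let $X\to Y$ be a map of spectra with $X$ connective. By the long exact sequence, $\Omega^\infty X\to\Omega^\infty Y$ is $m$-truncated if and only if $\operatorname{fib}(X\to Y)$ is. The hypothesis of the theorem therefore says that $F$ is $m$-good. By Proposition 4.5, every $S^nF$ is $m$-good.

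Let $\varepsilon\colon\Sigma^\infty h^b\to F$ be the counit. Every exact $G\colon\mathcal C\to\mathrm{Sp}$ preserves finite direct sums, because split sequences lie in $\mathcal E$. By (F3),
$$\operatorname{Map}(F,G)\simeq\operatorname{Map}(F,G_{\ge0})\simeq\operatorname{Map}(h^b,\Omega^\infty G)\simeq\operatorname{Map}(\Sigma^\infty h^b,G).$$
So $P\varepsilon$ is an equivalence, by Proposition 3.2. This identifies $\theta_n$ with the composite
$$S^n\Omega^\infty F\to\Omega^\infty S^nF\to\Omega^\infty\Sigma^nPF.$$

The first map is an equivalence by (F2), because the colimits (7) are sifted and all the spectra involved are connective.

The second map is obtained by applying $\Omega^\infty$ to
$$S^nF\to\operatorname*{colim}_k\Omega^kS^{n+k}F.$$
By (5), the fibres of the successive transition maps are the functors $\Omega^ks_!DS^{n+k}F$. These are $m$-truncated by Proposition 4.5. The $m$-truncated spectra are closed under extensions and filtered colimits. So the fibre of $S^nF\to\Sigma^nPF$ is $m$-truncated, and hence so is $\theta_n$. ∎

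## 5. Proof of Theorem B

The next result lets us pass from a class of cofibrations to its closure under composition. For extension-closed subcategories of exact categories, its last assertion is Keller's criterion, in the form proved in [SW, Theorem 1.2].

**Proposition 5.1.** *Let $\mathcal C$ be an additive category with a class of cofibrations. Let $\mathcal U\subseteq\mathcal C$ be a full subcategory containing $0$, with a class of cofibrations of its own. Assume that:*

- *the inclusion preserves cofibrations and pushouts of cofibrations;*
- *for every cofibration $a\rightarrowtail x$ of $\mathcal C$ with $a\in\mathcal U$, there is a map $x\to e$ such that $a\to e$ is a cofibration of $\mathcal U$.*

*Then $\operatorname{Ext}_{\mathcal U}(b,a)\to\operatorname{Ext}_{\mathcal C}(b,a)$ is a levelwise equivalence of prespectra for all $a,b\in\mathcal U$. Moreover, $\operatorname{St}(\mathcal U)\to\operatorname{St}(\mathcal C)$ is fully faithful.*

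*Proof.* We first show that $\operatorname{Cof}_{\mathcal U}(a)\to\operatorname{Cof}_{\mathcal C}(a)$ is cofinal. By (F1), we must show for each $x\in\operatorname{Cof}_{\mathcal C}(a)$ that the space
$$Z=\operatorname*{colim}_{e\in\operatorname{Cof}_{\mathcal U}(a)}\operatorname{Map}_{a/}(x,e)$$
is contractible. It is nonempty by hypothesis.

By Lemma 4.1, $x\sqcup_ax\simeq x\oplus x/a$ under the first copy of $x$. This gives an equivalence
$$\operatorname{Map}_{a/}(x,e)\times\operatorname{Map}_{a/}(x,e)\simeq\operatorname{Map}_{a/}(x,e)\times\operatorname{Map}(x/a,e),$$
natural in $e$ and compatible with the first projections. Take the sifted colimit over $e$. The colimit of $\operatorname{Map}(x/a,e)$ is contractible: this is Lemma 2.2, applied in $\mathcal U$ to the restriction of $h^{x/a}$. So the first projection $Z\times Z\to Z$ is an equivalence. Since $Z$ is nonempty, it is contractible.

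For a reduced functor $F$ on $\mathcal C$, the inclusion $\mathcal E_{\mathcal U}\subseteq\mathcal E_{\mathcal C}$ induces a map between the right-hand squares of (3). This gives a natural map $S_{\mathcal U}(F|_{\mathcal U})\to(S_{\mathcal C}F)|_{\mathcal U}$ compatible with $\sigma$. It is an equivalence by (7) and cofinality. Iterating proves the first assertion.

By Theorem A, $\operatorname{St}(\mathcal U)\to\operatorname{St}(\mathcal C)$ now induces equivalences on mapping spectra between objects of $j(\mathcal U)$. These objects generate $\operatorname{St}(\mathcal U)$ as a stable category, so the functor is fully faithful. ∎

*Proof of Theorem B.* A stable equivalence between Ω-spectra is a levelwise equivalence. So (1)⇔(2) follows from Theorem A. The implication (2)⇒(3) is immediate.

**(3)⇒(4).** The functor $j$ preserves finite coproducts, because the sequences $a\to a\sqcup b\to b$ lie in $\mathcal E$. So $\mathcal C$ is equivalent to a full subcategory of a stable category that is closed under finite direct sums. This gives (a). Fully faithful functors reflect limits, which gives (b). So far we have used only that $j$ is fully faithful.

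For (c), let $a\rightarrowtail x\rightarrowtail x'$ be cofibrations, and put $w=x'\sqcup_x(x/a)$. The cofibrations $x\rightarrowtail x'$ and $x/a\rightarrowtail w$ have the same cofibre. Hence $j$ preserves the pushout defining $w$. By pasting, $ja\to jx'\to jw$ is a cofibre sequence. Let $\gamma\colon jw\to\Sigma ja$ be its connecting map.

By surjectivity of $\pi_0\theta_1$ and formula (1), there is a $1$-extension $(u_0,\xi,u_1)$ with
$$\gamma\simeq\Sigma j(u_1)\circ\partial_\xi\circ j(u_0).$$
After pushing $\xi$ out along $u_1$, we may assume that $u_1=\mathrm{id}$ and $\xi=(a\rightarrowtail e\to e/a)$. The relation $\gamma\simeq\partial_\xi\circ j(u_0)$ then gives a map of cofibre sequences, and in particular a map $jx'\to je$ under $ja$. By full faithfulness, it comes from a map $x'\to e$ under $a$. This proves (c).

**(4)⇒(1).** Let $\mathcal C'$ be the category $\mathcal C$, with the finite composites of cofibrations as its cofibrations. It is an additive Waldhausen category.

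First we check that $\mathcal C'$ satisfies (b). Fix $b$, and let $F$ be the connective lift of $h^b$ given by (F3). We must show that $d(a,e)$ is $(-2)$-truncated for every cofibration $a\to e$ of $\mathcal C'$. For cofibrations of $\mathcal C$ this is (b).

In general, write the map as $a\to x\rightarrowtail e$, where $a\to x$ is a shorter composite and $x\rightarrowtail e$ is a cofibration of $\mathcal C$. Then $x/a\to e/a$ is also a cofibration of $\mathcal C$. The claim follows from (8) by induction on the length. By Theorem C with $m=-2$, the Retakh prespectra of $\mathcal C'$ are Ω-spectra.

Next we check that Proposition 5.1 applies to $\mathcal C\subseteq\mathcal C'$. Consider $a\to x\rightarrowtail x'$, where again $a\to x$ is a shorter composite. By induction there is a map $x\to e$ such that $a\to e$ is a cofibration of $\mathcal C$. Push $x\rightarrowtail x'$ out along it to obtain $e\rightarrowtail e'$ and $x'\to e'$. By (c), there is a map $e'\to e''$ such that $a\to e''$ is a cofibration of $\mathcal C$. The composite $x'\to e''$ is the required map.

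So $\mathcal C$ and $\mathcal C'$ have equivalent Retakh prespectra, which proves (1).

Finally, in a Waldhausen category (c) holds with $e=x'$, and we saw that full faithfulness of $j$ alone implies (a) and (b). ∎

## 6. Proof of Theorem D

Suppose first that $\mathcal C$ is exact. By (F5) and Theorem B, the Retakh prespectra are Ω-spectra. It remains to compare strict extensions with all extensions.

For $I\subseteq\{0,\dots,n\}$, let $\mathbf E_I\subseteq\mathbf E^n(b,a)$ be the full subcategory on which $u_i$ is an equivalence for all $i\in I$. Take $i\ge1$ with $i\notin I$, and let $X\in\mathbf E_I$.

Pushing $\xi_i$ out along $u_i$ gives an $s$-cocartesian morphism $\xi_i\to\xi_i'$, which $q$ sends to an equivalence. Replace $\xi_i$ by $\xi_i'$ and $u_i$ by the identity. This gives a morphism $X\to X'$ with $X'\in\mathbf E_{I\cup\{i\}}$.

Let $Y\in\mathbf E_{I\cup\{i\}}$ have sequences $\zeta_1,\dots,\zeta_n$. The cocartesian property says that
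$$\operatorname{Map}(\xi_i',\zeta_i)\simeq\operatorname{Map}(\xi_i,\zeta_i)\times_{\operatorname{Map}(s\xi_i,s\zeta_i)}\operatorname{Map}(s\xi_i',s\zeta_i).$$
Mapping spaces in $\mathbf E^n(b,a)$ are iterated fibre products of the spaces $\operatorname{Map}(\xi_k,\zeta_k)$. Substitute the formula above, and use that the $i$-th linking map of $Y$ is an equivalence. This gives $\operatorname{Map}(X',Y)\simeq\operatorname{Map}(X,Y)$. So the inclusion $\mathbf E_{I\cup\{i\}}\subseteq\mathbf E_I$ has a left adjoint.

Dually, pulling $\xi_1$ back along $u_0$ gives a right adjoint to $\mathbf E_{I\cup\{0\}}\subseteq\mathbf E_I$. A functor with an adjoint is a weak homotopy equivalence. Hence so is the inclusion $\mathbf E_{\{0,\dots,n\}}\subseteq\mathbf E_\emptyset$ of the strict extensions.

Conversely, suppose that $(\mathcal C,\mathcal E)$ satisfies the two conditions of the theorem. By Theorem A, $\theta_0$ and $\theta_1$ are equivalences. So $j$ is fully faithful. By formula (1), every map $jb\to\Sigma ja$ is the connecting map of some $\xi\in\mathcal E$ with $s\xi=a$ and $q\xi=b$.

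A cofibre sequence in a stable category is determined up to equivalence by its connecting map. So every cofibre sequence $ja\to X\to jb$ in $\operatorname{St}(\mathcal C)$ is equivalent to $j\xi$ for some $\xi\in\mathcal E$. This has two consequences. The essential image of $j$ is closed under extensions. Also, a sequence in $\mathcal C$ lies in $\mathcal E$ if and only if $j$ sends it to a cofibre sequence. By (F5), $(\mathcal C,\mathcal E)$ is exact. ∎

**Remark.** The functor $s_!q^*$ preserves colimits of space-valued functors. So Lemma 2.3 also says that $\operatorname{Ext}^n$ is the $n$-fold composite of the bimodule $\operatorname{Ext}^1$. For exact $\mathcal C$, this composite is the definition of the extension spaces used in [BT].

## 7. Examples

**7.1. The colimit in Theorem A is needed.** Let $\mathcal C$ be the category of finite pointed sets, with the injections as cofibrations. Point $\Delta^1$ at the vertex $0$, and embed $a$ in $\Delta^1\wedge a$ at the vertex $1$. This defines a functor $\Delta^{\mathrm{op}}\to\operatorname{Cof}(a)$.

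For $e=a\vee c$, the simplicial set $\operatorname{Map}_{a/}(e,\Delta^1\wedge a)$ is a finite power of $\Delta^1\wedge a$, and so is contractible. By (F1) the functor is cofinal. Hence $SF(a)\simeq|F(S^1_\bullet\wedge a)|$, and
$$\operatorname{Ext}^n(S^0,S^0)\simeq S^n.$$
So no $\theta_n$ with $n\geq2$ is an equivalence, since these spheres are not infinite loop spaces.

**7.2. Retakh's theorem holds beyond exact categories.** Let $\mathcal C$ be the category of countable abelian groups $A$ such that $2A$ is divisible. It is closed under finite direct sums and quotients. With the injections as cofibrations, it is an additive Waldhausen category satisfying (b). By Theorem B, all its Retakh prespectra are Ω-spectra.

It is not exact. Otherwise we could pull back the sequence $\mathbb Z/2\to\mathbb Q/\mathbb Z\xrightarrow{2}\mathbb Q/\mathbb Z$ along the inclusion $\mathbb Z/2\to\mathbb Q/\mathbb Z$. The result would be a short exact sequence of abelian groups with middle term $\mathbb Z/4$, which is not in $\mathcal C$. By Theorem D, the non-strict extensions cannot be omitted here.

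**7.3. Condition (c) is not redundant.** Let $\mathcal C$ be the category of finitely generated abelian groups. Call an injection a cofibration if its extension class is killed by $2$. This is a class of cofibrations satisfying (a) and (b), and its sequences are closed under both pushouts and pullbacks.

The map $2\colon\mathbb Z\to\mathbb Z$ is a cofibration. If (c) held for its composite with itself, then a generator of $\operatorname{Ext}^1_{\mathbb Z}(\mathbb Z/4,\mathbb Z)\cong\mathbb Z/4$ would be the pullback of a class killed by $2$. This is impossible. So some Retakh prespectrum of $\mathcal C$ is not an Ω-spectrum, although by Theorem A it still computes the mapping spectrum in $\operatorname{St}(\mathcal C)$.
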